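# Convergence of the Hybrid Input–Output Method and Douglas–Rachford Splitting for Phase Retrieval at Full Stepsize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fienup's hybrid input–output (HIO) method and its special case, Douglas–Rachford splitting (DRS), are the standard algorithms of phase retrieval. Their convergence has been known only in neighborhoods of a solution whose size is unspecified or vanishes with the dimension. We prove convergence in a ball whose relative radius does not depend on the dimension, for every feedback parameter in $(0,2)$. The analysis adapts the oblique weak Minty argument for nonmonotone splitting: the Minty point is selected after the trajectory is known, and semimonotonicity is needed only on average over time. As a consequence, unmodified HIO and DRS, started at a spectral estimate, recover every signal in $\mathbb C^n$ from $O(n)$ Gaussian measurements or from $O(\log n)$ Fourier patterns with Gaussian masks. For real Gaussian measurements, a dimension-free basin exists at every oversampling ratio above one, whereas alternating projections have none below ratio two. Examples show that the parameter range is tight and that convergence from every starting point is false.

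## 1 Introduction

The hybrid input–output method [14] has been the basic algorithm of phase retrieval since 1982. Let $\mathbb K\in\{\mathbb R,\mathbb C\}$, let $A\in\mathbb K^{m\times n}$ be injective, and let $u^\star=Ax^\star\ne0$. Given the magnitudes $b=|u^\star|$, the problem is to

$$\text{find}\quad x\in\mathbb K^n\quad\text{such that}\quad |Ax|=b.\tag{PR}$$

This amounts to intersecting the subspace $\mathcal L=\operatorname{ran}A$ with the torus $\mathcal T=\{u\mid |u|=b\}$. Let $P$ be the orthogonal projection onto $\mathcal L$ and let $Q=I-P$. We study the iterates

$$\begin{cases}u^k\in\Pi_{\mathcal T}(s^k)\\ s^{k+1}=s^k+\lambda P(u^k-s^k)-\beta Qu^k,\end{cases}\tag{HIO}$$

with signal estimates $x^k=A^\dagger s^k$. Fienup's method is the case $\lambda=1$, and $\beta$ is its feedback parameter. The choice $\lambda=\beta=1$ gives classic DRS [2], and $\lambda=\beta$ gives the relaxed-reflect-reflect method [10]. Separate relaxations on a subspace and its complement also appear in [12].

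Many other methods for (PR) have recovery guarantees under random measurements. These include gradient methods [4, 6] and alternating projections [22, 26]. For masked Fourier data, they include PhaseLift [5, 17] and the Gauss–Newton method [18]. For the nonconvex methods, the usual proof exhibits a basin of attraction large enough to contain a spectral estimate.

To our knowledge, no such result exists for Fienup's method or for classic DRS; see [13] for a survey. The global result of [3] concerns a sphere and a line, the theory of [16] is local, and [20] treats a damped iteration. For (PR), Chen and Fannjiang [7] proved local linear convergence of DRS in an unspecified neighborhood and observed global convergence numerically. In the real case, Levin and Bendory [19] obtained convergence within Euclidean distance $\min_jb_j$ of $u^\star$. For Gaussian data this is a relative radius of order $m^{-3/2}$. They record as an open problem whether DRS converges to a solution when the second constraint is a subspace.

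The obstacle is that the projection onto $\mathcal T$ is discontinuous wherever an entry of $s^k$ vanishes. In high dimension, every ball of fixed relative radius contains such points, so linearization does not apply. The method also does not decrease the data misfit monotonically.

Our starting point is the analysis of nonmonotone DRS by Evens, Pas, Latafat and Patrinos [11]. They replace monotonicity by an *oblique weak Minty* inequality at one primal-dual solution. The defect in monotonicity is charged to a quadratic form of the residual, and each step then moves toward a halfspace containing that solution. The iterates need not converge to the solution used in the inequality. We exploit this last freedom. Problem (PR) has many dual solutions, and we choose one, depending on the whole trajectory, that is large where the iterates make large phase errors.

### 1.1 Contributions

1. Under two deterministic conditions on $\mathcal L$, we prove that (HIO) converges in a ball of dimension-free radius, with a dimension-free best-iterate rate, for all $\lambda,\beta\in(0,2)$ (Theorem 2.5).
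2. We deduce that Fienup's method and classic DRS solve (PR) from a spectral estimate, simultaneously for all signals, given $O(n)$ Gaussian measurements or $O(\log n)$ masked Fourier patterns (Theorem 3.1). The iteration needs no damping, truncation or resampling.
3. For real Gaussian measurements, we obtain a dimension-free basin at every ratio $m/n\ge\alpha>1$, with finite termination for Fienup's method (Corollary 4.2). Alternating projections have no such basin at ratios below two (Example 5.3). This is a local, rigorous counterpart of the advantage near the information-theoretic limit reported in [10].
4. We show that the range $(0,2)$ is tight (Example 5.1), and that DRS does not converge from every starting point, even in the two-pattern model of [7] (Example 5.2).

All results concern noiseless data. We make no claim about random starting points.

### 1.2 Organization

Section 2 contains the deterministic analysis, and Section 3 applies it to random measurements. Section 4 treats real measurements at low oversampling. Section 5 gives the examples, and Section 6 concludes. Two auxiliary lemmas are proved in the appendix.

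### 1.3 Notation

Products, moduli and inequalities of vectors are entrywise. On $\mathbb K^m$ we write $\operatorname{avg}(w)=\frac1m\sum_jw_j$ and use the real inner product $\langle w,w'\rangle=\operatorname{Re}\operatorname{avg}(\bar ww')$, with norm $\|\cdot\|$. The usual Euclidean norm is $\|\cdot\|_2$, and it is the norm used on $\mathbb K^n$. In either space, $\operatorname{dist}(w,w')$ is the least distance from $w$ to $\omega w'$ over unit scalars $\omega$.

The vector $w_B$ agrees with $w$ on the index set $B$ and vanishes elsewhere. The principal submatrix of $P$ on $B$ is $P_{BB}$, and matrix norms are spectral unless stated otherwise. We write $[t]_+=\max\{t,0\}$ and

$$W=\lambda^{-1}P+\beta^{-1}Q,\qquad \|w\|_W^2=\langle w,Ww\rangle.$$

A standard complex Gaussian variable has $\mathbb E|\xi|^2=1$.

## 2 The hybrid input–output method

In this section we first derive a Minty identity and a semimonotonicity estimate along trajectories. We then state our assumptions and prove convergence.

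The iteration commutes with rescaling and with multiplying each coordinate by a unit scalar. In the deterministic arguments we therefore assume that

$$u^\star=b\in\mathcal L,\qquad\|b\|=1.$$

For $u\in\Pi_{\mathcal T}(s)$, define

$$z=s-b,\qquad e=u-b,\qquad r=-\operatorname{Re}e,\qquad\varphi=|s|\,r,\qquad v=P(z-e)+Qe.$$

One step of (HIO) maps $s$ to $\hat s=s-W^{-1}v$. The residual norm $\|v\|=\|u-Ps\|$ is computable from the data. Writing $s_j=|s_j|e^{\mathrm i\theta_j}$ and $u_j=b_je^{\mathrm i\theta_j}$ gives $r=b(1-\cos\theta)$, and

$$|e|^2=2br,\qquad\varphi=b(|s|-\operatorname{Re}s),\qquad |e|\le2|z|,\qquad\|v\|\le3\|z\|.\tag{2.1}$$

The third relation uses $|u-s|\le|b-s|$, and it implies the fourth.

### 2.1 Minty points and semimonotonicity along trajectories

The following identity is the form that the halfspace argument of [11] takes for (PR).

**Lemma 2.1 (halfspace interpretation).** *Let $y\in\mathbb R^m\cap\mathcal L^\perp$ and $s^\star=b+y$. Then:*

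(i) $\langle v,s-s^\star\rangle=\|v\|^2+\langle|s|-b+y,r\rangle$.

(ii) $\|\hat s-s^\star\|_W^2=\|s-s^\star\|_W^2-(2-\lambda)\|Pv\|^2-(2-\beta)\|Qv\|^2-2\langle|s|-b+y,r\rangle$.

*Proof.* Since $z-v=Pe+Q(z-e)$, we have
$$\langle v,z-v\rangle=\langle z-e,e\rangle=\langle s-u,e\rangle=\langle|s|-b,r\rangle.$$
Moreover, $\langle v,y\rangle=\langle e,y\rangle=-\langle r,y\rangle$. This gives (i). Expanding $\|s-s^\star-W^{-1}v\|_W^2$ gives (ii). ∎

**Remark 2.2.** The last term in (i) equals $\langle(s-u)-y,u-b\rangle$, so it measures the monotonicity of the normal cone of $\mathcal T$ at $(b,y)$. We call $s^\star$ a *Minty point*. For $y=0$, a coordinate with $s_j\approx0$ contributes about $-\frac12|e_j|^2$. At best, this yields an oblique weak Minty inequality with matrix $-\frac12Q$, and then (ii) requires $\beta<1$. A direct use of the argument therefore just misses classic DRS.

To go further we use the fact that a coordinate cannot stay near zero while its phase is wrong. The next lemma concerns a single coordinate, and the notation above is applied to scalars.

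**Lemma 2.3 (semimonotonicity on average).** *Let $\beta\in(0,2)$, $b\ge0$, and $s^{k+1}=s^k-\beta e^k+g^k$ in $\mathbb C$ for $0\le k<K$. Let $M\ge1$ be an integer. Call $l\ge0$ low if $|s^l|<(1-\frac1M)b$, and let $\mathcal K$ be the set of $k<K$ for which $(k-M,k]$ contains a low time. Then*

$$\sum_{k<K}\big(2\varphi^k-|e^k|^2+\beta(r^k)^2\big)+\tfrac12\varphi^K\ \ge\ -\tfrac2M\sum_{k<K}|e^k|^2-\sum_{k\in\mathcal K}\Big(\big(1-\tfrac\beta2\big)|e^k|^2+\tfrac12|g^k||e^k|\Big).$$

*Proof.* Since $|u^k|=b$, we have $\varphi^{k+1}\ge\operatorname{Re}(s^{k+1}e^k)$, where the product carries no conjugate. Furthermore,
$$\operatorname{Re}(s^ke^k)=|s^k|\,b\,(\cos2\theta^k-\cos\theta^k)=-(1+2\cos\theta^k)\varphi^k\ge-3\varphi^k,$$
and $\operatorname{Re}\big((e^k)^2\big)=2(r^k)^2-|e^k|^2$. Hence

$$3\varphi^k+\varphi^{k+1}\ge\beta|e^k|^2-2\beta(r^k)^2-|g^k||e^k|.\tag{2.2}$$

Let $w_k=[1-(k-l)/M]_+$, where $l$ is the last low time up to $k$. Set $w_k=0$ if there is none, and $w_{-1}=0$. For $k<K$, the weight $w_k$ is positive only on $\mathcal K$, and $w_{k-1}-w_k\le1/M$.

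Multiply (2.2) by $w_k/2$ and sum over $k<K$. This uses at most $\frac12\varphi^K$, and it leaves $c_k\varphi^k$ of each term $2\varphi^k$, where
$$c_k=2-\tfrac12(3w_k+w_{k-1})\in[0,2],\qquad c_k\ge2(1-w_k)-\tfrac1{2M}.$$

We claim that $c_k\varphi^k\ge(1-w_k-\frac2M)|e^k|^2$. If $k$ is low, then $w_k=1$ and the claim is trivial. Otherwise $2\varphi^k\ge(1-\frac1M)|e^k|^2$ by (2.1), and the claim follows from the bounds on $c_k$. Adding these inequalities to the weighted sum of (2.2) completes the proof. ∎

### 2.2 Convergence analysis of HIO under stability and spread

In this subsection $\mathbb K=\mathbb C$.

**Assumption I.** There are $\sigma,\epsilon,\tau\in(0,1]$ with the following properties.

- **A1** (stability). $\operatorname{avg}|\operatorname{Re}(\overline{u^\star}h)|\ge\sigma\|b\|\|h\|$ for all $h\in\mathcal L_0:=\{h\in\mathcal L\mid\langle h,\mathrm iu^\star\rangle=0\}$.
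- **A2** (spread). $\|h_B\|\le\epsilon\|h\|$ for all $h\in\mathcal L$ and all $B$ with $\|b_B\|\le\tau\|b\|$.

Condition A1 is a local form of the stability property of [9]. Estimates of type A2 are used for alternating projections in [26]. By transposition, A2 also gives $\|Pw_B\|\le\epsilon\|w_B\|$ for every vector $w$ and every such $B$.

The first part of the next lemma supplies Minty points. It resembles the dual certificates used for PhaseMax [1, 15]. We call $s$ *aligned* if $\operatorname{avg}(bs)$ is real and nonnegative, in which case $\operatorname{dist}(s,b)=\|z\|$.

**Lemma 2.4 (implications of stability).** *Suppose that A1 holds.*

(i) *For every $a\in\mathbb R^m$ there is $a'\in\mathbb R^m$ with $Pa'=Pa$ and $|a'|\le\sigma^{-1}\|Pa\|\,b$.*

(ii) *If $s$ is aligned, then $|\langle\mathrm ib,e\rangle|\le\|z\|\|e\|$. If also $\|z\|\le\sigma/4$, then $\|e\|\le\frac4\sigma\|v\|$ and $\|Pz\|\le\frac5\sigma\|v\|$.*

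*Proof.* (i) The vector $\mathrm ib\in\mathcal L$ is orthogonal to $\mathbb R^m$, so $P\mathbb R^m\subseteq\mathcal L_0$. The compact convex set $\{Pa'\mid a'\in\mathbb R^m,\ |a'|\le b\}$ has support function $\langle b,|\operatorname{Re}h|\rangle\ge\sigma\|h\|$ on $\mathcal L_0$. It therefore contains the ball of radius $\sigma$ in $\mathcal L_0$, and the claim follows by scaling.

(ii) We have $\langle\mathrm is,u\rangle=0$, and alignment gives $\langle\mathrm is,b\rangle=0$. Hence $t:=\langle\mathrm ib,e\rangle=-\langle\mathrm iz,e\rangle$, which is the first claim.

Write $Pe=h+\mathrm itb$ with $h\in\mathcal L_0$. Since $\operatorname{Re}h=-r-\operatorname{Re}Qe$, condition A1 and (2.1) give
$$\sigma\|h\|\le\tfrac12\|e\|^2+\|Qe\|\le\|z\|\|e\|+\|Qe\|.$$
Thus $\|e\|\le\|h\|+|t|+\|Qe\|\le\frac2\sigma(\|z\|\|e\|+\|Qe\|)$. The remaining claims follow from $Qe=Qv$ and $Pz=Pv+Pe$. ∎

**Theorem 2.5 (convergence of HIO).** *Let $\lambda,\beta\in(0,2)$ and $\sigma\in(0,1]$. There are $\epsilon,c,C_0>0$, depending only on $(\lambda,\beta,\sigma)$, with the following property. Suppose that Assumption I holds with $\sigma$, $\epsilon$ and some $\tau$, and that*
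$$\delta:=\operatorname{dist}(s^0,u^\star)\le c\tau\|b\|.$$
*Then every sequence generated by (HIO) satisfies the following.*

(i) $\operatorname{dist}(s^K,u^\star)^2+\sum_{k<K}\|v^k\|^2\le C_0^2\delta^2$ *for all $K$.*

(ii) *Both $\operatorname{dist}(u^k,u^\star)$ and $\operatorname{dist}(Ax^k,u^\star)$ are at most $\frac5\sigma\|v^k\|$, and hence converge to zero.*

(iii) *If $k$ minimizes $\|v^k\|$ over $k<K$, then $\operatorname{dist}(Ax^k,u^\star)\le5C_0\delta/(\sigma\sqrt K)$.*

*Proof.* We take $\epsilon=1/M$ and $c=\epsilon^3/(3C_0)$, where the integer $M\ge8/\sigma$ and $C_0\ge1$ are fixed at the end. The letter $C$ denotes constants that depend on $(\lambda,\beta,\sigma)$ but not on $M$ or $C_0$.

Multiply each pair $(s^k,u^k)$ by a unit scalar so that $s^k$ is aligned. This changes none of the quantities in the statement. The recursion becomes $s^{k+1}=e^{-\mathrm i\vartheta_k}\hat s^k$, where $\vartheta_k\in(-\pi,\pi]$ is the argument of $\operatorname{avg}(b\hat s^k)$.

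We prove (i) by induction on $K$, the case $K=0$ being trivial. Let $\mathcal E=\sum_{k<K}\|v^k\|^2$. The induction hypothesis and $\|v^{K-1}\|\le3\|z^{K-1}\|$ give

$$\max_{k<K}\|z^k\|\le\epsilon^3\tau,\qquad\sqrt{\mathcal E}\le3C_0\delta\le\epsilon^3\tau.\tag{2.3}$$

In particular, Lemma 2.4(ii) applies for every $k<K$.

*Step 1: the global phase.* We have $\|\hat s^k-b\|\le7\|z^k\|\le\frac12$. So $\operatorname{avg}(b\hat s^k)$ has real part at least $\frac12$, and its imaginary part is $\lambda\langle\mathrm ib,e^k\rangle$. By Lemma 2.4(ii),

$$|\vartheta_k|+\|s^{k+1}-\hat s^k\|\le C\epsilon\|v^k\|.\tag{2.4}$$

*Step 2: the Minty point.* Define entrywise
$$a=\beta\max_{k<K}r^k.$$
Then $0\le a\le4b$ and $\|a\|\le\frac8\sigma\sqrt{\mathcal E}$. By (2.3), the set $J=\{j\mid a_j>\epsilon^2b_j\}$ satisfies $\|b_J\|\le\epsilon^{-2}\|a\|\le\tau$. Hence $\|Pa_J\|\le\epsilon\|a\|$. For $j\notin J$ we have $a_j^2\le\epsilon^2b_ja_j\le\epsilon^2\max_{k<K}|e_j^k|^2$. Together these estimates give
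$$\gamma:=\sigma^{-1}\|Pa\|\le C\epsilon\sqrt{\mathcal E}.$$
Also $\gamma\le\|a\|/\sigma\le\epsilon\le\frac14$.

Let $a'$ be given by Lemma 2.4(i), and set
$$y=a-a'\in\mathbb R^m\cap\mathcal L^\perp,\qquad s^\star=b+y.$$
Then $-\frac14b\le y\le5b$ and $\|y\|\le\|a\|+\gamma\le C\sqrt{\mathcal E}$. Consequently,

$$\|s^0-s^\star\|_W^2\le\beta^{-1}\|a\|^2+C\big(\delta^2+\delta\sqrt{\mathcal E}+\epsilon\mathcal E\big).\tag{2.5}$$

By the definition of $a$, the sum $\sum_{k<K}\langle a,r^k\rangle$ is at least $\beta^{-1}\|a\|^2$. It is also at least $\beta\sum_{k<K}\|r^k\|^2$. Since $2|\langle a',r^k\rangle|\le\gamma\|e^k\|^2$, it follows that

$$2\sum_{k<K}\langle y,r^k\rangle\ge\beta^{-1}\|a\|^2+\beta\sum_{k<K}\|r^k\|^2-C\epsilon\mathcal E.\tag{2.6}$$

*Step 3: the cost of realignment.* Passing from $\hat s^k$ to $s^{k+1}$ preserves $\|\cdot\|_W$ and does not decrease $\langle\cdot,b\rangle$. Moreover,
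$$\langle s^{k+1}-\hat s^k,y\rangle=(\cos\vartheta_k-1)\langle\hat s^k,y\rangle+\sin\vartheta_k\,\langle\operatorname{Im}\hat s^k,y\rangle.$$
We have $|y|\le5b$, $b|\operatorname{Im}s^k|\le|s^k||e^k|$ and $\|\hat s^k-s^k\|\le2\|v^k\|$. So the last inner product is at most $C\|v^k\|$ in absolute value. Using (2.4) and $Ws^\star=b/\lambda+y/\beta$, we obtain

$$\|s^{k+1}-s^\star\|_W^2\le\|\hat s^k-s^\star\|_W^2+C\epsilon\|v^k\|^2.\tag{2.7}$$

*Step 4: semimonotonicity.* We have $s^{k+1}=s^k-\beta e^k+g^k$ with
$$g^k=P\big((\lambda+\beta)e^k-\lambda z^k\big)+(s^{k+1}-\hat s^k).$$
Let $B_k$ be the set of coordinates that have a low time in $(k-M,k]$. At a low time $l$ we have $b_j\le M|z_j^l|$, so $\|b_{B_k}\|\le M^{3/2}\epsilon^3\tau\le\tau$. Condition A2 and (2.4) now give
$$\|g^k_{B_k}\|\le C\epsilon\|v^k\|,\qquad\|e^k_{B_k}\|\le\|Qv^k\|+\epsilon\|e^k\|.$$
Applying Lemma 2.3 to each coordinate and averaging yields

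$$\sum_{k<K}\big(2\langle|s^k|-b,r^k\rangle+\beta\|r^k\|^2\big)\ge-\tfrac12\operatorname{avg}\varphi^K-\big(1-\tfrac\beta2\big)\sum_{k<K}\|Qv^k\|^2-C\epsilon\mathcal E.\tag{2.8}$$

*Step 5: telescoping.* Sum Lemma 2.1(ii) over $k<K$ and insert (2.5)–(2.8). The terms $\beta^{-1}\|a\|^2$ cancel. With $\mu=\min\{2-\lambda,1-\beta/2\}>0$, we get
$$\|s^K-s^\star\|_W^2-\tfrac12\operatorname{avg}\varphi^K+\mu\mathcal E\le C_1\big(\delta^2+\delta\sqrt{\mathcal E}+\epsilon\mathcal E\big),$$
where $C_1$ depends only on $(\lambda,\beta,\sigma)$.

Since $s^\star\ge\frac34b$, we have
$$|s^K-s^\star|^2\ge2s^\star(|s^K|-\operatorname{Re}s^K)\ge\tfrac32\varphi^K.$$
As $W\succeq\frac12I$, the first two terms on the left therefore sum to at least $\frac16\|s^K-s^\star\|^2$.

Fix $M$ so large that $C_1\epsilon\le\mu/2$. Young's inequality then gives $\|s^K-s^\star\|^2+\mathcal E\le C\delta^2$. Since $\|y\|\le C\sqrt{\mathcal E}$, we conclude that $\|z^K\|^2+\mathcal E\le C\delta^2$. Taking $C_0^2\ge1$ to be at least this last constant closes the induction.

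Statements (ii) and (iii) follow from (i) and Lemma 2.4(ii), because $Ax^k=Ps^k$. ∎

The theorem concerns the unmodified iteration. Occasional restarts turn its rate into a linear one.

**Corollary 2.6 (linear convergence with restarts).** *In the setting of Theorem 2.5, let $K\ge(10C_0/\sigma)^2$. After every $K$ iterations, restart from $Ps^k$, where $k$ has the smallest residual in that round. Then each round at least halves the distance to $u^\star$.*

*Proof.* Apply Theorem 2.5(iii) to each round. ∎

## 3 Recovery from random measurements

In this section we verify Assumption I for two models with $\mathbb K=\mathbb C$ and $n\ge2$, and show that a spectral estimate lies in the basin.

- **(G)** The entries of $A$ are independent standard complex Gaussians. Here we set $\ell=m$.
- **(F)** The matrix $A$ stacks $FD_1,\dots,FD_\ell$. The masks $D_l$ are diagonal with independent standard complex Gaussian entries. The matrix $F\in\mathbb C^{N\times n}$ has unimodular entries and satisfies $F^*F=NI$. This covers Fourier transforms in any number of dimensions, with or without oversampling.

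We use a spectral initializer in the manner of [22, 4, 6]. With $\psi(t)=\min\{t,1\}$, let

$$Y=\tfrac1mA^*\operatorname{diag}\big(\psi(b/\|b\|)\big)A,\qquad s^0=\|b\|A\tilde x,\tag{3.1}$$

where $\tilde x$ is a leading unit eigenvector of $Y$.

**Theorem 3.1 (recovery by HIO and DRS).** *Let $\lambda,\beta\in(0,2)$. There are $C,c,\rho>0$, depending only on $(\lambda,\beta)$, with the following property. Suppose that $m\ge Cn$ in model (G), or that $\ell\ge C\log n$ in model (F). Then, with probability at least $1-e^{-c\ell}$, the following hold for all $x^\star\neq0$.*

(i) *Whenever $\operatorname{dist}(s^0,u^\star)\le\rho\|b\|$, every sequence generated by (HIO) satisfies*
$$\sum_{k=0}^\infty\operatorname{dist}(x^k,x^\star)^2\le C\operatorname{dist}(s^0,u^\star)^2.$$

(ii) *The point (3.1) satisfies the condition in (i).*

*In particular, starting from (3.1), $\operatorname{dist}(x^k,x^\star)\to0$, and at most $C\eta^{-2}$ iterates have relative error above $\eta$.*

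*Proof.* By homogeneity, let $\|x^\star\|_2=1$. Let $\xi=(\xi_1,\xi_2)$ be a standard Gaussian vector in $\mathbb C^2$. We apply Lemma A.2 to the finitely many test functions listed below, with a small tolerance $\zeta$. The function $|\xi_1|^2$ gives $|\|Ax\|^2-1|\le\zeta$ for all unit $x$. In particular, $\frac12\le\|Ax\|\le2$.

*Condition A1.* Adding a real multiple of $\mathrm iu^\star$ to $h\in\mathcal L_0$ preserves the left side of A1 and does not decrease $\|h\|$. Up to sign and scale, it therefore suffices to treat $h=A(c_1x^\star+c_2x')$. Here $x'$ is a unit vector orthogonal to $x^\star$ in $\mathbb C^n$, $c_1,c_2\ge0$ and $c_1^2+c_2^2=1$.

Let $f(\xi)=[\frac14-\|\xi-(1,1)\|_2]_+$. On the support of $f$, both $|\xi_1|^2$ and $\operatorname{Re}(\bar\xi_1\xi_2)$ exceed $\frac14$. Hence
$$\operatorname{avg}|\operatorname{Re}(\overline{u^\star}h)|\ge\operatorname{avg}f(Ax^\star,Ax')\ge\tfrac12\mathbb Ef(\xi).$$
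So A1 holds with the absolute constant $\sigma=\mathbb Ef(\xi)/8$. Let $\epsilon$ be the corresponding constant of Theorem 2.5.

*Condition A2.* Let $t\in(0,1)$, $\tau=t^2$ and $\zeta\le t^3$. The test function $[2t-|\xi_1|]_+$ has mean at most $8t^3$, so at most $9t^2m$ entries of $b$ are below $t$. Thus $\|b_B\|\le\tau\|b\|$ implies $|B|\le13t^2m$.

The test function $[|\xi_1|^2-R^2]_+$ has mean $e^{-R^2}$. For all unit $x$ and all such $B$, we obtain
$$\|(Ax)_B\|^2\le13t^2R^2+e^{-R^2}+\zeta.$$
Choosing first $R$ and then $t$ makes this at most $\epsilon^2/4$, which gives A2. Theorem 2.5 now yields (i), with a radius $\rho$ that does not depend on $\zeta$.

*Initialization.* Let $\mu_1=\mathbb E[\psi(|\xi_1|)|\xi_1|^2]$ and $\mu_2=\mathbb E\psi(|\xi_1|)$. Since $\psi$ is nondecreasing and nonconstant, $\mu_1>\mu_2$. Replacing $\psi(b/\|b\|)$ by $\psi(b)$ changes $Y$ by $O(\zeta)$. Now use the real and imaginary parts of $\psi(|\xi_1|)\bar\xi_i\xi_j$, for $i,j\in\{1,2\}$, as test functions. They give
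$$\big\|Y-\mu_2I-(\mu_1-\mu_2)x^\star(x^\star)^*\big\|=O(\zeta).$$
Comparing Rayleigh quotients yields $\operatorname{dist}(\tilde x,x^\star)=O(\sqrt\zeta)$. This proves (ii) for small $\zeta$. ∎

## 4 Real measurements at low oversampling

In the random models, condition A2 requires a large ratio $m/n$. For $\mathbb K=\mathbb R$ this requirement can be removed. We again select the Minty point from the trajectory, now using the coordinates that have ever had a wrong sign.

**Assumption II.** We have $\mathbb K=\mathbb R$ and $m\ge\alpha n$ for some $\alpha>1$. There are $\Lambda,\theta,\tau>0$ with the following properties.

- **B1.** $\|P_{SS}-\frac nmI\|\le\Lambda(|S|/m)^{1/3}$ for every index set $S$.
- **B2.** $|S|\le\theta m$ whenever $\|b_S\|\le\tau\|b\|$.

**Theorem 4.1 (finite identification of the signs).** *Let $\lambda,\beta\in(0,2)$, $\alpha>1$ and $\Lambda>0$. There are $\theta,c,C>0$, depending only on these numbers, with the following property. If Assumption II holds and $\delta:=\|s^0-u^\star\|\le c\tau\|b\|$, then*
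$$\sum_{k=0}^\infty\|u^k-u^\star\|^2\le C\delta^2.$$
*Hence $u^k=u^\star$ for all large $k$, and $x^k\to x^\star$. If $\lambda=1$, then $x^k=x^\star$ for all large $k$.*

*Proof.* We normalize as in Section 2, which preserves B1 and B2. Then $e^k=-r^k$ and $r^k_j\in\{0,2b_j\}$. Set $\sigma^2=\frac12(1-1/\alpha)$ and require $\Lambda\theta^{1/3}\le\sigma^2$. By B1,

$$Q_{SS}\succeq\sigma^2I\qquad\text{whenever }|S|\le\theta m.\tag{4.1}$$

Below, the constants $C$ do not depend on $\theta$ or $c$. Let $J_K$ be the union of the supports of $r^0,\dots,r^{K-1}$. We show by induction that $\|b_{J_K}\|\le4\delta$. The case $K=0$ is trivial, so assume the bound for $J=J_K$. For $c\le\frac14$, B2 gives $|J|\le\theta m$.

Let $w$ be supported on $J$ and solve $Q_{JJ}w=b_J$, and put $y=Qw$. Then $y\in\mathcal L^\perp$, $y_J=b_J$, and $\|y\|\le4\delta/\sigma$ by (4.1). For $k<K$ the vector $r^k$ is supported on $J$, so $\langle|s^k|-b+y,r^k\rangle\ge0$. Telescoping Lemma 2.1(ii) and using (4.1) gives

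$$\|z^K\|^2+\sum_{k<K}\|r^k\|^2\le C\delta^2.\tag{4.2}$$

The vector $R=\sum_{k<K}r^k$ is supported on $J$ and satisfies $\beta QR=Q(z^K-z^0)$. Hence $\|R\|\le C\delta$.

If $r_j^k\ne0$, then $s_j^k\le0$ and so $b_j\le|z_j^k|$. By (4.2), the set $S=J_{K+1}$ thus satisfies $\|b_S\|\le C\delta$. For small $c$, B2 gives $|S|\le\theta m$.

It remains to improve $C\delta$ to $4\delta$. Unrolling (HIO) yields
$$z^k=Qz^0+(1-\lambda)^kPz^0+\beta\sum_{l<k}r^l-Pf^k,\qquad f^k=\sum_{l<k}\big(\beta+\lambda(1-\lambda)^{k-1-l}\big)r^l.$$
For $j\in S$, let $t_j\le K$ be the first time at which $r_j^{t_j}\ne0$. Then $f_j^{t_j}=0$, and
$$b_j\le|z_j^{t_j}|\le|(Qz^0)_j|+|(Pz^0)_j|+|(Pf^{t_j})_j|.$$
Since $|1-\lambda|<1$, we have $\sum_{k=1}^K|f^k-f^{k-1}|\le CR$ entrywise. Lemma A.1 therefore gives $\|b_S\|\le2\delta+C\theta^{1/3}\delta$. For small $\theta$ this is at most $4\delta$, which closes the induction.

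Thus (4.2) holds for all $K$. The vector $r^k$ takes finitely many values, so it vanishes for all large $k$. From then on, $Pz^{k+1}=(1-\lambda)Pz^k$. ∎

**Corollary 4.2 (every oversampling ratio above one).** *Let $\lambda,\beta\in(0,2)$ and $\alpha>1$. Fix $x^\star\ne0$, and let $A\in\mathbb R^{m\times n}$ have independent standard Gaussian entries, with $m\ge\alpha n$. There are $\rho,C>0$, depending only on $(\lambda,\beta,\alpha)$, such that with probability at least $1-C/m$ the conclusions of Theorem 4.1 hold for all $s^0$ with $\|s^0-u^\star\|\le\rho\|b\|$.*

*Proof.* By rotation invariance and concentration on the sphere [25], every fixed $w$ with $\|w\|_2=1$ satisfies
$$\mathbb P\big(|w^\top Pw-n/m|>\eta\big)\le2e^{-cm\eta^2}.$$
For each $p\ge1$, take a union bound over the at most $(em/p)^p$ supports of size $p$, and over a $\frac14$-net of at most $9^p$ unit vectors on each support. With probability at least $1-1/m$, all nonempty $S$ then satisfy
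$$\big\|P_{SS}-\tfrac nmI\big\|\le C\sqrt{\tfrac{|S|}m\log\tfrac{em}{|S|}}.$$
This implies B1 with an absolute constant $\Lambda$.

Let $\theta$ be given by Theorem 4.1, and let $\|x^\star\|_2=1$. The $b_j$ are independent, with $\mathbb P(b_j<\theta/2)\le0.4\,\theta$. By Chebyshev's inequality, with probability at least $1-C/m$ we have $\|b\|\le2$ and at most $\theta m/2$ entries are below $\theta/2$. Then B2 holds with $\tau=\theta^{3/2}/6$. ∎

The threshold one cannot be lowered, since for $m=n$ every point of $\mathcal T$ belongs to $\mathcal L$. Table 1 compares the available basins.

**Table 1.** Basins of attraction of (HIO) around $u^\star$.

| Result | Measurements | Parameters | Relative radius |
|---|---|---|---|
| [7] | complex, with a spectral gap | $\lambda=\beta=1$ | unspecified |
| [19] | real | $\lambda=\beta\in(0,2)$ | order $m^{-3/2}$ for Gaussian $A$ |
| Theorem 3.1 | (G) with $m\ge Cn$, or (F) with $\ell\ge C\log n$ | $\lambda,\beta\in(0,2)$ | constant |
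| Corollary 4.2 | real Gaussian, $m\ge\alpha n$, $\alpha>1$ | $\lambda,\beta\in(0,2)$ | constant |

## 5 Example problems

We begin by showing that the parameter range cannot be enlarged.

**Example 5.1 (tightness of the parameter range).** Let $\mathbb K=\mathbb C$, $m>2n$ and $u^\star=b>0$. The update is differentiable at $b$, with derivative
$$z\mapsto z+\lambda P(\mathrm i\operatorname{Im}z-z)-\beta Q(\mathrm i\operatorname{Im}z).$$
Since $m>2n$, there is a real $w\ne0$ with $Pw=0$. The vectors $b$ and $\mathrm iw$ are eigenvectors, with eigenvalues $1-\lambda$ and $1-\beta$. Along both, the linearized residual equals $z$.

Suppose that $\lambda\ge2$ or $\beta\ge2$, and let $z^0\to0$ along the corresponding eigenvector. For every fixed $K$,
$$\sum_{k<K}\|v^k\|^2\ge(K-o(1))\|z^0\|^2.$$
So Theorem 2.5(i) fails on every neighborhood of $u^\star$, whatever the constant.

The next example shows that some condition on the starting point is necessary, however many measurements are taken.

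**Example 5.2 (failure of global convergence).** Let $\lambda,\beta\in(0,2)$ and $b>0$, and suppose that
$$\max_jP_{jj}<\kappa:=\frac{\beta(2-\lambda)}{\beta(2-\lambda)+2\lambda}.$$
For classic DRS, $\kappa=\frac13$. The two oversampled patterns of [7] have $P_{jj}=n/m$, which is about $\frac18$ in two dimensions.

Let $u$ minimize $\|Pu\|$ over $\mathcal T$. Minimality in the $j$th entry gives $(Pu)_j=t_ju_j$ with a real $t_j\le P_{jj}$. In particular $\|Pu\|^2<\kappa\|b\|^2$, so $u\notin\mathcal L$. Every entry of
$$s=\tfrac\beta2Qu-\tfrac\lambda{2-\lambda}Pu$$
is a positive multiple of the corresponding entry of $u$. Hence $\Pi_{\mathcal T}(s)=\{u\}$, and substitution into (HIO) gives $\hat s=-s$. The iterates alternate between $s$ and $-s$ forever.

For $\mathbb K=\mathbb R$, a small perturbation $w$ of $s$ changes no sign and evolves as $Qw+(1-\lambda)^kPw$. The method then fails on an open set of starting points.

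Finally, we show that Corollary 4.2 separates (HIO) from alternating projections.

**Example 5.3 (stagnation of alternating projections).** In the model of Corollary 4.2, let $m/n\to\alpha\in(1,2)$. By B1, with probability tending to one, $\frac12<P_{jj}<1$ for all $j$. Since $P$ is a projection, it follows that $P_{lj}^2\le P_{jj}(1-P_{jj})<\frac14$ for $l\ne j$.

Normalize so that $u^\star=b>0$. Let $b_j$ be the smallest entry of $b$, and let $u\notin\mathcal L$ be obtained from $b$ by changing the sign of that entry. Then
$$(Pu)_j=(1-2P_{jj})b_j<0,\qquad(Pu)_l=b_l-2P_{lj}b_j>0\quad(l\ne j).$$
Hence $Pu$ is an attracting fixed point of $P\circ\Pi_{\mathcal T}$, and $A^\dagger u$ is a spurious strict local minimizer of $\||Ax|-b\|^2$. Moreover, $\|Pu-b\|\le2\|b\|/\sqrt m$.

Alternating projections and gradient descent on this loss thus stagnate at a vanishing relative distance from the solution. For large $m$, (HIO) started at the same point recovers $x^\star$ with probability tending to one.

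## 6 Conclusion

We proved recovery guarantees for Fienup's method and for Douglas–Rachford splitting at the stepsizes used in practice. The proofs rest on a Minty inequality at a dual solution chosen from the trajectory.

Several questions remain open. One is whether a dimension-free basin exists for complex Gaussian measurements at every ratio above two. Others concern random starting points at full stepsize, noisy data, and a fixed number of unimodular masks.

## A Auxiliary lemmas

The first lemma uses the dyadic decomposition familiar from the Rademacher–Menshov inequality.

**Lemma A.1 (triangular truncation).** *Suppose that B1 holds. Let $f^0=0,f^1,\dots,f^K\in\mathbb R^m$ be supported on $S$, and let $V=\sum_{k=1}^K|f^k-f^{k-1}|$. For $j\in S$, let $t_j\in\{0,\dots,K\}$ satisfy $f_j^{t_j}=0$. Then the vector supported on $S$ with entries $(Pf^{t_j})_j$ has norm at most $8\Lambda(|S|/m)^{1/3}\|V\|$.*

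*Proof.* Since $f_j^{t_j}=0$, we may replace $P$ by $E=P-\frac nmI$. For each $l$ with $V_l>0$, draw $T_l=k$ with probability $|f_l^k-f_l^{k-1}|/V_l$. Let $w_l=\pm V_l$ carry the sign of that increment. Then $f_l^k=\mathbb E[w_l\mathbf 1_{T_l\le k}]$. By convexity, it suffices to bound the norm of the matrix $(E_{jl}\mathbf 1_{T_l\le t_j})_{j,l\in S}$ for fixed $(T_l)$.

Place its rows and columns in one list ordered by time, with columns first in case of ties. Pad the list to a length $2^p<4|S|$. An entry is retained exactly when its column precedes its row. For each retained entry, there is a unique dyadic interval with the column in its left half and the row in its right half.

The entries that belong to intervals of length $2^i$ form a block diagonal matrix, up to permutations. Each block is a submatrix of $E$ involving at most $2^i$ indices, so its norm is at most $\Lambda(2^i/m)^{1/3}$. Summing over $i\le p$ proves the claim. ∎

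The second lemma is standard for model (G). For Hadamard matrices with real Gaussian masks, a scalar statement of this type with $O(\log^5n)$ masks is due to Cherapanamjeri and Nelson [8]. We prove the version needed here by sequential coupling, as in [21], together with an information bound for a data-dependent choice, in the spirit of [23].

We use Talagrand's inequality [24]: a law with relative entropy $H$ with respect to the standard Gaussian can be coupled with that Gaussian at mean square distance at most $2H$.

**Lemma A.2 (Gaussian averages).** *Let $f:\mathbb C^2\to\mathbb R$ be continuous with at most quadratic growth, let $\zeta\in(0,1)$, and let $\xi$ be standard Gaussian in $\mathbb C^2$. There are $C,c>0$, depending only on $(f,\zeta)$, with the following property. If $m\ge Cn$ in (G), or $\ell\ge C\log n$ in (F), then with probability at least $1-e^{-c\ell}$,*
$$|\operatorname{avg}f(Ax,Ax')-\mathbb Ef(\xi)|\le\zeta\qquad\text{for all orthonormal }x,x'\in\mathbb C^n.$$

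*Proof.* It suffices to obtain an error $O(\zeta)$. For each $R\ge1$ there is a Lipschitz function $f_1$ with
$$|f-f_1|\le\zeta+C_f\big(\|\cdot\|_2^2-\min\{\|\cdot\|_2^2,R^2\}\big),$$
where $C_f$ does not depend on $R$. Taking $R$ large reduces the claim to two cases: $f=\|\cdot\|_2^2$, and $f$ that is $1$-Lipschitz.

In the first case, model (G) is covered by the singular value bounds for Gaussian matrices [25]. In model (F), let $d_j\in\mathbb C^\ell$ collect the $j$th diagonal entries of the masks. Then $\|Ax\|^2=\ell^{-1}\sum_j\|d_j\|_2^2|x_j|^2$, and Bernstein's inequality with a union bound over $j$ applies. In both models we may thus assume that $\|Ax\|\le2\|x\|_2$ for all $x$.

Now let $f$ be $1$-Lipschitz. For $X\in\mathbb C^{n\times2}$, let $Z(X)$ be the average of $f$ over the rows of $AX$. On the event above, $Z$ is $2$-Lipschitz in the Frobenius norm. In model (G), Gaussian concentration bounds the probability of a deviation $\zeta$ at a fixed $X$ by $2e^{-cm\zeta^2}$. A $\zeta$-net of size $(C/\zeta)^{4n}$ finishes the proof. The remaining steps treat model (F).

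*Discretization.* Scale each $X$ with orthonormal columns by $1-\zeta^2/4$, and round it to a grid of mesh $\zeta^2/(4\sqrt n)$. This moves $X$ by at most $\zeta^2$ and gives a finite set $\mathcal X$. Its elements satisfy $X^*X\preceq I$ and $\operatorname{tr}(I-X^*X)\le2\zeta^2$. Their rows $X_j$ lie in a set $\Gamma$ with $|\Gamma|\le Cn^2\zeta^{-8}$.

Making the dependence on the masks explicit, the identity $F^*F=NI$ gives

$$|Z(d,X)-Z(d',X)|^2\le\ell^{-1}\sum_j\|X_j\|_2^2\,\|d_j-d_j'\|_2^2.\tag{A.1}$$

So $\max_{\mathcal X}Z$ is $\ell^{-1/2}$-Lipschitz in $d$. By Gaussian concentration, and since $f$ may be replaced by $-f$, it remains to show that $\mathbb E\max_{\mathcal X}Z\le\mathbb Ef(\xi)+O(\zeta)$.

*Entropy.* Let $X=X(d)$ be a measurable maximizer. Order the indices as $j_1,\dots,j_n$ so that $a_t=\|X_{j_t}\|_2^2$ is nonincreasing. For $t=1,\dots,n$, reveal first $I_t=(j_t,X_{j_t})$ and then $d_{j_t}$. Let $\mathcal F_t$ be the information available just after $I_t$ is revealed.

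Let $\pi_t$ be the conditional probability of the observed $I_t$, given the earlier information. Let $\varrho_t$ be the conditional density of $d_{j_t}$ given $\mathcal F_t$, relative to the standard Gaussian, evaluated at the observed value.

For any fixed distinct indices, the corresponding vectors $d_j$ are independent standard Gaussians. Hence the joint density of the first $t$ revealed pairs, relative to counting measure and Gaussian measure, is at most one. That is, $\sum_{i\le t}\log(\pi_i\varrho_i)\le0$ for every $t$, almost surely. Summation by parts and $\sum_ta_t\le2$ give
$$\sum_ta_t\log\varrho_t\le\sum_ta_t\log\pi_t^{-1}\le2\log\sum_t\pi_t^{-1}.$$
Here $\mathbb E\pi_t^{-1}\le n|\Gamma|$, and $a_t$ is $\mathcal F_t$-measurable. The conditional relative entropies $H_t=\mathbb E[\log\varrho_t\mid\mathcal F_t]$ therefore satisfy
$$\mathbb E\sum_ta_tH_t\le2\log(n^2|\Gamma|).$$

*Coupling.* Apply Talagrand's inequality conditionally at each step, using fresh randomness. This produces vectors $d'_{j_t}$ that are standard Gaussian given $\mathcal F_t$ and the earlier $d'_{j_i}$, with
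$$\mathbb E\big[\|d_{j_t}-d'_{j_t}\|_2^2\,\big|\,\mathcal F_t\big]\le2H_t.$$
By (A.1), for $\ell\ge C\log n$,
$$\mathbb E|Z(d,X)-Z(d',X)|\le2\sqrt{\log(n^2|\Gamma|)/\ell}\le\zeta.$$

Each row that enters $Z(d',X)$ has the form $\sum_tF_{pj_t}(d'_{j_t})_lX_{j_t}$. Add to it the increment $\xi'(I-X^*X)^{1/2}$, where $\xi'$ is an independent standard Gaussian row vector. This increment has mean square at most $2\zeta^2$.

The result is a sum of conditionally Gaussian increments whose predictable covariances add up to $I$. Such a sum is standard Gaussian. Indeed, if $S_t$ are the partial sums of a real linear functional of it and $\Sigma_t$ are the accumulated conditional variances, then $\exp(\mathrm iS_t+\Sigma_t/2)$ is a bounded martingale, and the final $\Sigma_t$ is deterministic. Hence $\mathbb EZ(d',X)\le\mathbb Ef(\xi)+\sqrt2\,\zeta$, which completes the proof. ∎
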